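\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{Definition}{Definition}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\title{The sharp stability threshold of the ablation front\\ in the quasi-isobaric model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the fifth order linear system which governs the normal modes of the Kull--Anisimov ablation front, with thermal conduction index $\nu>1$. Its parameters are the reduced wave number $\eps=kL_0$ and $\beta=(\eps Fr)^{1/2}$, where $Fr$ is the Froude number. Lafitte proved that, for small $\eps$ and for $\beta$ in a fixed compact subset of $(0,\infty)$, no growth rate lies in a fixed bounded set.

We remove both restrictions and find the exact threshold. For small $\eps$ there is a number $\beta_c(\eps)$ such that the system has no growth rate, real or complex, if $\beta>\beta_c$, and has a positive one if $\beta<\beta_c$. Moreover $\beta_c^2\sim\Lambda_\nu\eps^{1/\nu}$, where $\Lambda_\nu$ is an explicit integral of a hypergeometric function. This proves the cutoff law $k_cL_0\sim(\Lambda_\nu/Fr)^{\nu/(\nu-1)}$ for large $Fr$. No wave number beyond $k_c$ carries a real growth rate and, if $\nu$ is large enough, none carries a complex one.
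\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

The subject of this paper is the set of linear growth rates of a planar ablation front. We first recall the model, then define the growth rates and review what is known about them, and finally outline the proof and state the results.

\subsection{Physical model}

The quasi-isobaric model \cite{KA,Kull} is
\begin{gather*}
\partial_\tau\rho+\operatorname{div}(\rho\vec u)=0,\qquad
\partial_\tau(\rho\vec u)+\operatorname{div}(\rho\vec u\otimes\vec u)+\nabla p=-\rho g\vec e_x,\\
\rho T=\rho_aT_a,\qquad \operatorname{div}(C_p\rho T\vec u-K_0T^\nu\nabla T)=0,
\end{gather*}
where $\tau$ is the time and $\nu>1$. Let $V_a$ be the speed of the dense fluid, $L_0=K_0T_a^\nu/(C_p\rho_aV_a)$ and $y=x/L_0$. The stationary front has density $\rho_a\xi(y)$ and velocity $-(V_a/\xi)\vec e_x$, where
\[
\frac{d\xi}{dy}=\xi^{\nu+1}(1-\xi),\qquad \xi(0)=\frac{\nu+1}{\nu+2}.
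\]
For a perturbation of transverse wave number $k$ and time factor $e^{\sigma\tau}$, put
\[
\eps=kL_0,\quad Fr=\frac{V_a^2}{gL_0},\quad \alpha=\sqrt{\eps/Fr},\quad \beta=\sqrt{\eps Fr},\quad \gamma=\frac{\sigma}{\sqrt{gk}}.
\]
We take the linearized equations in the form given in \cite{L}:
\begin{equation}\label{KA}
\frac{dX}{dy}+\begin{pmatrix}
0&0&\alpha\beta\xi&\alpha\gamma\xi^{\nu+2}&0\\
\alpha\gamma&0&-\alpha\beta&\frac\alpha\beta\xi^{\nu+2}&0\\
2\alpha\beta/\xi&\alpha\beta&-\alpha\gamma\xi&\alpha\beta\xi^\nu&0\\
1/\xi&0&0&\xi^\nu&-1\\
0&0&\alpha\beta&-\alpha^2\beta^2&0
\end{pmatrix}X=0 .
\end{equation}

\subsection{Linear growth rates}

\begin{Definition}
A complex number $\gamma$ with $\Re\gamma\ge0$ is a growth rate if \eqref{KA} has a nonzero solution which tends to $0$ as $y\to\pm\infty$.
\end{Definition}

The main theorem of Lafitte \cite{L} is that, given $M$, there is no growth rate with $|\gamma|\le M$ when $\beta\in[1/M,M]$ and $\alpha$ is small. That regime contains no instability, and the theorem does not locate its onset. The high frequency regime is studied by Helffer and Lafitte \cite{HL}. Other rigorous results concern reduced models: the incompressible Euler equations with the profile $\xi$ in \cite{L2}, and purely thermal models in \cite{CMR,Mon}.

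The physical literature predicts much more, by formal matched asymptotics. Sanz \cite{Sanz}, Betti et al.\ \cite{Betti}, Goncharov et al.\ \cite{Gon}, and Sanz, Masse and Clavin \cite{SMC} obtain, for large $Fr$, a cutoff at $\beta^2\approx\mathrm{const}\cdot\eps^{1/\nu}$ and a dispersion relation which is quadratic in $\gamma$. In \cite{Gon} the constant is approximated by $(2/\nu)^{1/\nu}/\Gamma(1+1/\nu)+0.12/\nu^2$. The shape of the laws below is therefore due to these authors. Our contribution is their proof, which includes the exclusion of all other growth rates, and an exact formula for the constant.

\subsection{Outline and results}

In Section \ref{s1} we rewrite \eqref{KA} in terms of the displacement of the isotherms. In Section \ref{s2} three integral identities confine the growth rates. In Section \ref{s3} we compute the limit of the Evans function on the whole region that remains. The separation into a dense region and a hypergeometric region is the one used in \cite{L}. Section \ref{s4} treats the limit problem: it has no unstable mode of its own, and it exerts on the front a restoring force and a positive damping. The theorems are proved in Section \ref{s5}. The constructions of solutions are in the Annex.

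Put $s=1/\nu$, and let $v$ be the solution of
\begin{equation}\label{v}
v''+s\tanh x\;v'=s^2v,\qquad v(0)=1,\quad v'(0)=0,
\end{equation}
that is, $v(x)={}_2F_1\big(\frac{1+\sqrt5}4s,\frac{1-\sqrt5}4s;\frac12;-\sinh^2x\big)$. Define
\begin{equation}\label{Lam}
I=\int_0^\infty\frac{v'(x)\tanh x}{\sinh^sx}\,dx,\qquad \Lambda_\nu=\frac{s^sI}{\Gamma(1+s)}.
\end{equation}
We shall see that $2^s<I<\infty$.

\begin{theo}\label{T1}
Let $\nu>1$. There are positive numbers $\eps_0,K,D_\nu$ and a positive function $\beta_c$ on $(0,\eps_0]$, with $\beta_c(\eps)^2\sim\Lambda_\nu\eps^{1/\nu}$ as $\eps\to0$, such that the following holds for $0<\eps\le\eps_0$ and all $\beta>0$.
\begin{enumerate}
\item If $\beta>\beta_c$, there is no growth rate.
\item If $\beta=\beta_c$, then $\gamma=0$ is a growth rate, and it is the only one.
\item If $\beta<\beta_c$, there is a real growth rate $\gamma>0$ with $\gamma^2=1-\beta^2/\beta_c^2+o(1)$ as $\eps\to0$, uniformly in $\beta$. If also $\beta\ge K\eps^{1/\nu}$, it is the only growth rate. As $\eps\to0$ and $\beta\eps^{-1/\nu}\to\infty$, it satisfies
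\begin{equation}\label{disp}
\gamma^2+(D_\nu+o(1))\beta\gamma=1-\beta^2/\beta_c^2 .
\end{equation}
\end{enumerate}
\end{theo}

Since $\beta_c\to0$, item 1 contains the theorem of \cite{L}. The second result concerns all wave numbers at a fixed Froude number.

\begin{theo}\label{T2}
Let $\nu>1$ and $\eps_1=\frac2{Fr}+\frac2\nu\left(\frac23\right)^{\nu-1}$. For every $Fr>0$, there is a positive growth rate when $\eps$ is small, and there is no growth rate when $\eps\ge\eps_1$. For $Fr\ge Fr_0(\nu)$ there is a cutoff $\eps_c$, with
\[
\eps_c\sim(\Lambda_\nu/Fr)^{\nu/(\nu-1)}\qquad(Fr\to\infty),
\]
which has the following properties.
\begin{enumerate}
\item For every $\eps<\eps_c$ there is a positive growth rate.
\item For every $\eps>\eps_c$ there is no growth rate with $|\Im\gamma|\le\Re\gamma$. There is none at all, except possibly when $\eps_0<\eps<\eps_1$.
\item If $\nu\ge\nu_0$, an absolute constant, there is no growth rate for any $\eps>\eps_c$.
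\end{enumerate}
\end{theo}

\paragraph{Remark} We expect item 3 to hold for every $\nu>1$, but we have not proved this, and our $\nu_0$ is not explicit. For large $Fr$, what remains is to exclude oscillatory modes in the band $(\eps_0,\eps_1)$ when $\nu<\nu_0$.

\section{The profile and the linearized system}\label{s1}

\subsection{The stationary solution}

From now on the variable is $t=-\eps y$, so that the dense fluid lies at $t=-\infty$. We use the parameters
\[
r=\gamma/\beta,\qquad G=\beta^{-2},\qquad \delta=(\eps/\nu)^s .
\]
The system depends only on $(\nu,\eps,r,G)$. We allow $G=0$, and we also call $r$ a growth rate. Put
\[
T=1/\xi,\quad m=1-\xi,\quad \Theta=T-1,\quad \ell=\xi^\nu/\eps,\quad q=T'/T,\quad \theta=\delta T .
\]
Then $T'=\ell\Theta$, $q=m\ell$, $m'=\xi q$, $(\theta^\nu)'=m$ and $\ell=s\theta^{-\nu}$. For $t\ge0$ we have $m\ge1/(\nu+2)$, and $\theta(0)^\nu\le e\eps/\nu$. Hence, for $t>0$,
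\begin{equation}\label{right}
\theta\ge t^s/3,\qquad q\le\ell\le3/t,\qquad\text{and}\quad \theta\le(1+t)^s\ \text{ if }\eps\le1/3 .
\end{equation}
For $t\le0$ we have $\xi^\nu\ge1/3$, and therefore
\begin{equation}\label{left}
0\le1-\eps\ell\le\nu m\le\nu\Theta\le e^{t/(3\eps)} .
\end{equation}

\subsection{New unknowns}

Write $|\nabla u|^2=|u'|^2+|u|^2$, $L_Fu=-(Fu')'+Fu$ and $L=L_1$. Define $a$ and the displacement $\eta$ by $x_5=a$ and $\eps x_4=-\Theta\eta$, and set
\begin{gather*}
c=a',\qquad d=c+r\xi a,\qquad P=c'+r\xi c,\\
\mu=\xi(a-r\eta)-m\eta',\qquad J=T'\mu+(r-G)m'\eta .
\end{gather*}
The last three rows of \eqref{KA} say that
\[
x_1=\xi a-m\eta',\qquad x_2=P-2a+\Theta\eta'-rm\eta,\qquad x_3=c-\Theta\eta .
\]
The first two rows then become
\begin{gather}
L_m\eta=m'(a-r\eta),\quad\text{or equivalently}\quad L_\Theta\eta=T'\mu,\label{heat}\\
P'=d+J .\label{mom}
\end{gather}

As in \cite{KA}, one can reduce these to a single equation. Put $Y=a-r\eta+\eta'$ and $W=\eps T^{\nu+1}$. Then \eqref{heat} reads $m'Y=mL\eta$, that is $Y=WL\eta$, and \eqref{mom} reads $La'+rL_\xi a+L_\Theta\eta+(r-G)m'\eta=0$. Since
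\[
L_\xi Y=L(\xi Y)-(mL\eta)',\qquad L\eta'-L_\xi\eta'+m'\eta=(mL\eta)',
\]
the substitution $a=Y-\eta'+r\eta$ gives
\begin{equation}\label{pencil}
L(Y'+r\xi Y-\eta'')+L_\Theta\eta+r^2L_\xi\eta=Gm'\eta .
\end{equation}

Let $\mathcal E_\pm$ be the space of solutions such that $X\to0$ as $t\to\pm\infty$. The next lemma is proved in the Annex. It justifies the integrations by parts of Section \ref{s2}.

\begin{lemma}\label{ends}
For $\eps>0$, $G\ge0$ and $\Re r\ge0$, the spaces $\mathcal E_-$ and $\mathcal E_+$ have dimensions $2$ and $3$, and they depend continuously on $(\eps,r,G)$. In $\mathcal E_-$, the functions $a,\eta$ and their derivatives decay exponentially at $-\infty$, and $|X|^2+m|\nabla\eta|^2=O(e^t)$. In $\mathcal E_+$,
\[
a=O(t^{-s}),\qquad |P|+|d|+\Theta|\nabla\eta|=O(t^{-1-s})\qquad(t\to+\infty).
\]
\end{lemma}

\section{Integral identities and bounds on the growth rates}\label{s2}

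In this section $r$ is a growth rate, $(a,\eta)$ is a corresponding nonzero solution, and integrals are over $\mathbb R$. By \eqref{heat}, $\eta\not\equiv0$. An integration by parts gives
\begin{equation}\label{tr}
\int|F'||\eta|^2\le\int F|\nabla\eta|^2\qquad\text{for }F=\Theta,\ m,\ \xi .
\end{equation}

\subsection{Two conditions valid for all wave numbers}

\begin{prop}\label{allk}
{\rm(i)} If a growth rate exists, then $G+\frac1{\nu\eps}(\frac23)^{\nu-1}>\frac12$.

{\rm(ii)} If a growth rate satisfies $|\Im r|\le\Re r$, then $G>1+\Re(r^2)$.
\end{prop}

\begin{proof}
(i) Multiplying \eqref{mom} by $\bar a$ gives $\Re r\int\xi|\nabla a|^2+\Re\int J\bar a=0$. From $a=T\mu+\Theta\eta'+r\eta$ and \eqref{heat},
\begin{align*}
\Re\int T'\mu\bar a&=\int TT'|\mu|^2-\int\Theta T'|\eta|^2+\Re r\int\Theta|\nabla\eta|^2,\\
\int m'\eta\bar a&=\int m|\nabla\eta|^2+\bar r\int m'|\eta|^2 .
\end{align*}
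Consequently
\begin{multline}\label{E}
\Re r\int\big(\xi|\nabla a|^2+(\Theta+m)|\nabla\eta|^2-Gm'|\eta|^2\big)
+\int\big(TT'|\mu|^2+|r|^2m'|\eta|^2\big)\\
=\int\big(\Theta T'|\eta|^2+Gm|\nabla\eta|^2\big).
\end{multline}
Let $N=\int\Theta|\nabla\eta|^2=\int T'\mu\bar\eta>0$. By \eqref{tr} and Cauchy--Schwarz, $N\le\int T'|\mu|^2<\int TT'|\mu|^2$. Maximizing in $T$, we find
\[
\Theta T'-\tfrac12T'=\eps^{-1}(T-\tfrac32)T^{-\nu}\Theta\le\tfrac1{\nu\eps}(\tfrac23)^{\nu-1}\Theta .
\]
If (i) failed, the right side of \eqref{E} would be at most $N$, and the first integral on the left would be nonnegative by \eqref{tr}. This is impossible.

(ii) Multiply \eqref{pencil} by $\bar\eta$ and take real parts:
\begin{multline}\label{H}
\Re(r^2)\int\xi|\nabla\eta|^2+\int\big(\xi W\Re r+\tfrac12W'\big)|L\eta|^2\\
+\int\big(|\nabla\eta'|^2+\Theta|\nabla\eta|^2\big)=G\int m'|\eta|^2 .
\end{multline}
Since $W'>0$ and $\Theta\ge m$, the claim follows from \eqref{tr}.
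\end{proof}

\subsection{Exclusion of large growth rates}

\begin{prop}\label{large}
There is an absolute constant $C_0\ge1$ such that, for $\nu>1$ and $\eps\le1/3$, every growth rate satisfies $|r|\le C_0(\delta^{-1}+\sqrt G)$.
\end{prop}

\begin{proof}
Assume $r\ne0$. All constants $C$ in this proof are absolute. Put
\[
\lambda=\tfrac1{40},\qquad f=e^{-\lambda t},\qquad \Omega=m'+\lambda\xi,\qquad N=\int f\Omega|\nabla a|^2 .
\]

\emph{First step: the momentum equation.} Let $R=P+d$ and $\Phi=2\Re(P\,\overline{rc})-|r|^2\xi|\nabla a|^2$. By \eqref{mom},
\begin{align*}
\Phi'&=2\Re r\,|\nabla c|^2+|r|^2m'|\nabla a|^2+2\Re(J\,\overline{rc}),\\
\Phi&=2\Re(R\,\overline{rc})-2\Re r\,|c|^2-|r|^2\xi\big(|\nabla a|^2+(|a|^2)'\big).
\end{align*}
We have $\int f\Phi'=\lambda\int f\Phi$, and $\int f\xi(|a|^2)'\ge0$ because $f\xi$ decreases. Hence $|r|^2N\le2|r|\int f|c|(|J|+\lambda|R|)$, and by Cauchy--Schwarz
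\[
|r|^2N\le8\int f|J|^2/\Omega+8\lambda\int fT|R|^2 .
\]
Next, $R'=R+J-rm'a$ and $R(+\infty)=0$. Since $\int_t^\infty e^{t-\tau}\Omega\,d\tau\le\int_t^\infty e^{t-\tau}(m'+\xi)\,d\tau=\xi(t)$, we get
\[
T|R|^2(t)\le\int_t^\infty e^{t-\tau}\frac{|J-rm'a|^2}{\Omega}\,d\tau .
\]
Thus $\int fT|R|^2\le\frac2{1-\lambda}\big(\int f|J|^2/\Omega+|r|^2N\big)$. As $16\lambda/(1-\lambda)<1/2$,
\begin{equation}\label{st1}
|r|^2N\le C\int f|J|^2/\Omega .
\end{equation}

\emph{Second step: the heat equation.} Let $p=4+\max(t,0)$, $F=fp$ and $b=a-r\eta$. Then $|F'|\le F/2$, and \eqref{right} gives $pm'\le C\Omega$ and $\theta\le p$. Multiply \eqref{heat} by $F\bar\eta$. The term containing $F'$ is at most $\frac14\int Fm|\nabla\eta|^2$. Since $\Re r\ge0$, we obtain
\[
\int Fm|\nabla\eta|^2+|r|\int Fm'|\eta|^2\le C\int Fm'|a||\eta| ,
\]
and therefore
\begin{equation}\label{st2}
\int Fm'(|b|^2+|r\eta|^2)+|r|\int Fm|\nabla\eta|^2\le CN .
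\end{equation}
In particular $N>0$.

\emph{Third step.} From $J=qb-T'm\eta'+(r-G)m'\eta$ we get
\[
|J|^2/\Omega\le C\big(T'|b|^2/p+T^2T'|m\eta'|^2/p+|r-G|^2m'|\eta|^2\big).
\]
Here $T'/p\le\delta^{-2}pm'$ everywhere, and $T^2T'/p\le C\delta^{-3}p$ for $t\ge1$. For $t\le1$ we use $(m\eta')'=m\eta-m'b$, which yields
\[
|m\eta'|(t)\le\int_t^{t+1}(m|\eta'|+m|\eta|+m'|b|) .
\]
By \eqref{st2} and $\int_t^\infty m'=\xi(t)$, it follows that $f|m\eta'|^2\le C(|r|^{-1}+\xi)N$. We integrate this against $T^2T'$ over $t\le1$, where $T\le2/\delta$. Then \eqref{st1} and \eqref{st2} give
\[
|r|^2\le C\big(\delta^{-2}+\delta^{-3}|r|^{-1}+|r-G|^2|r|^{-2}\big).
\]
Since $\delta\le1$, the proposition follows.
\end{proof}

\section{The Evans function and its limit}\label{s3}

\subsection{The rescaled system}

Proposition \ref{large} leads to the parameters
\[
z=\delta r,\qquad h=\delta^2G .
\]
Let $V=(\eta,\mu,U,Q,w)$, where $U=\delta c$, $Q=\delta(P-T\mu+(r-G)\xi\eta)$ and $w=\mu+\eta'$. Equations \eqref{heat} and \eqref{mom} become
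\begin{equation}\label{V}
\left\{\begin{aligned}
\eta'&=w-\mu,\\
\mu'&=S-\eta,\qquad\text{where } S=\theta^{-1}\big(\delta\eta+U-z(w-\mu)\big),\\
U'&=Q+\theta\mu+\theta^{-1}\big((h-\delta z)\eta-zU\big),\\
Q'&=(\theta-\delta+z^2\theta^{-1})\eta+z\mu+(2z-h\theta^{-1})(w-\mu),\\
w'+\ell w&=S .
\end{aligned}\right.
\end{equation}
We write this as $V'+\ell w\,\mathbf e_5=BV$. The matrix $B$ is affine in $\theta$ and $\theta^{-1}$ and contains no derivative of the profile. This is what allows us to cross the front.

For large $t$ we use instead $H=\delta(\Theta\eta,\Theta\eta',P,d)$ and $A=\delta a$, that is
\begin{equation}\label{HA}
\begin{gathered}
H_1=(\theta-\delta)\eta,\qquad H_2=(\theta-\delta)(w-\mu),\qquad A=z\eta+\theta\mu+H_2,\\
H_3=Q+\theta\mu+(h-\delta z)\eta/\theta,\qquad H_4=U+zA/\theta .
\end{gathered}
\end{equation}

We consider two limits, both with $\eps\to0$.
\begin{itemize}
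\item[(I)] $\nu$ is fixed. Then $\delta\to\delta_*=0$, and $\theta\to t^s$, $\ell\to s/t$ for $t>0$.
\item[(II)] $\nu\to\infty$ and $\delta\to\delta_*\in[0,1)$. Then $\theta\to1$ and $\ell\to0$ for $t>0$.
\end{itemize}
These limits follow from \eqref{right} and $(\theta^\nu)'=1-\delta/\theta$. In both cases $\eps/\delta=\nu^s\eps^{1-s}\to0$. The \emph{limit system} is \eqref{V} on $t>0$ with the limiting coefficients. We call one of its solutions \emph{admissible} if it is continuous at $0$, $w(0)=0$, and $(H,A)=O(e^{t/2})$ at $+\infty$.

\begin{prop}\label{evans}
Fix $M\ge1$ and consider the set $|z|<M$, $\Re z>-\frac1{20}$, $|h|<M$. Close enough to the limit {\rm(I)} or {\rm(II)}, there are linear maps $\mathcal M(z,h):\mathbb C^4\to\mathbb C^2$, holomorphic on this set and real for real $(z,h)$, with the following properties.
\begin{enumerate}
\item They converge locally uniformly to a map $\mathcal M^*$. The kernel of $\mathcal M^*$ consists of the values $(\eta,\mu,U,Q)(0)$ of the admissible solutions.
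\item Let $\mathbf u_1=(1,0,z,2z)$, $\mathbf u_2=(0,1,\delta,z)$, $\mathbf u_3=(0,0,0,1)$, and
\[
E_0=\det(\mathcal M\mathbf u_1,\mathcal M\mathbf u_2),\qquad E_1=\det(\mathcal M\mathbf u_3,\mathcal M\mathbf u_2).
\]
For $\Re z\ge0$ and $h\ge0$, the Evans function
\begin{equation}\label{Ev}
(z^2-h)E_1+\delta E_0
\end{equation}
is the determinant, in continuous bases, of the natural map $\mathcal E_-\to\mathbb C^5/\mathcal E_+$. In particular it vanishes exactly when $z/\delta$ is a growth rate.
\item If $B$ is replaced by $\kappa B$, with $|\kappa-1|<1/(30M)$, then $\mathcal M$ is holomorphic in $(z,h,\kappa)$ and converges locally uniformly. For real $\kappa$, item 2 then holds for the wave number $\kappa\eps$, with $\delta$ unchanged.
\end{enumerate}
\end{prop}

The proof is in the Annex. We denote limits by a star, and we put $Z=E_0/E_1$ where $E_1\neq0$.

\subsection{The discontinuity model}

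In the limit (II) the coefficients are constant, and $H'=(H_2,H_1,H_4,H_3)$. Admissibility means $H_1+H_2=H_3+H_4=0$. By \eqref{HA}, up to an invertible factor,
\[
\mathcal M^*(\eta,\mu,U,Q)=\big(\eta-\mu,\ Q+U+(1+\delta_*z)\mu+(z^2+h-\delta_*z)\eta\big).
\]
Hence $E_1^*$ never vanishes, and
\begin{equation}\label{ZII}
Z^*=z^2+4z+1+\delta_*+h .
\end{equation}
The equation $z^2-h+\delta_*Z^*=0$ is the dispersion relation of the sharp boundary model \cite{Piriz}.

\section{The limit problem in the hypergeometric region}\label{s4}

In this section we consider the limit (I) with $h=0$. Thus $\theta=t^s$, and integrals are over $(0,\infty)$. We write $a,c,P,d$ for $A,U,H_3,H_4$. The limit system gives $a=z\eta+\theta w$, $a'=c$, $d=c+za/\theta$ and
\begin{equation}\label{lim}
c'+\frac{zc}\theta=P,\qquad J:=P'-d=\theta'\mu=L_\theta\eta,\qquad L\eta=st^{-1-s}(a-z\eta).
\end{equation}
For $\Re z\ge0$, admissible solutions satisfy $a=O(t^{-s})$ and $H=O(t^{-1-s})$ at infinity (see the Annex).

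\subsection{Absence of modes behind a fixed front}

\begin{prop}\label{corona}
$E_1^*(z,0)\ne0$ for $\Re z\ge0$.
\end{prop}

\begin{proof}
We must show that an admissible solution with $\eta(0)=c(0)=0$ vanishes. Near $0$, the functions $P,\mu,\eta'$ are bounded, $\eta,c,d=O(t)$ and $a=O(t^2)$. So no boundary terms occur below. Let $\|\cdot\|$ be the norm of $L^2(0,\infty)$.

The computation which gave \eqref{E} now gives
\[
\Re z\int\big(\theta^{-1}|\nabla a|^2+\theta|\nabla\eta|^2\big)+\int\theta\theta'\big(|\mu|^2-|\eta|^2\big)=0 .
\]
Hence $\int t|J|^2\le s^2\int t^p|\eta|^2$, where $p=2s-1\in(-1,1)$. Multiply the last equation of \eqref{lim} by $t^p\bar\eta$:
\[
\int t^p|\nabla\eta|^2-\frac{p(p-1)}2\int t^{p-2}|\eta|^2\le s\int t^{s-2}|a||\eta| .
\]
Hardy's inequality gives $\int t^p|\eta'|^2\ge\frac{(1-p)^2}4\int t^{p-2}|\eta|^2$, and $\frac{(1-p)^2}4>\frac{p(p-1)}2$. Therefore
\begin{equation}\label{c1}
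\int t^p|\eta|^2\le s^2\int t^{-3}|a|^2,\qquad \int t|J|^2\le s^4\int t^{-3}|a|^2 .
\end{equation}

Since $\Re z\ge0$, we have $|c|\le\int_0^t|P|$ and $(|a|^2)'\le2|a||d|$. The identity
\begin{equation}\label{thd}
(\theta d)'=\theta P+\theta'c
\end{equation}
then gives $|d|\le\int_0^t|P|$. Two applications of Hardy's inequality give $\|t^{-2}a\|\le\frac23\|t^{-1}c\|\le\frac43\|P\|$. Hence
\begin{equation}\label{c2}
\int t^{-3}|a|^2=\frac12\int t^{-2}(|a|^2)'\le\frac43\|P\|\,\|d\| .
\end{equation}

We now bound $\int t|J|^2$ from below. By \eqref{thd}, $(td)'=tP+sc+(1-s)d$. Also $\Re\int P\bar c=\Re z\int|c|^2/\theta\ge0$. Expanding $|P'-d|^2$ and integrating the cross term by parts, we find
\[
\int t|J|^2\ge\int t\big(|P'|^2+2|P|^2+|d|^2\big)-2(1-s)\|P\|\,\|d\| .
\]
Moreover $\|P\|^2=-2\Re\int tP\bar P'\le2^{-1/2}\int t(|P'|^2+2|P|^2)$. Since $|d|^2\le t\|P\|^2$, we also have
\[
\|d\|^2\le\int t|d|^2+\int_0^1(1-t)|d|^2\le\int t|d|^2+\tfrac16\|P\|^2 .
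\]
Together with \eqref{c1} and \eqref{c2}, these inequalities give
\[
(\sqrt2-\tfrac16)\|P\|^2+\|d\|^2\le\big(\tfrac43s^4+2(1-s)\big)\|P\|\,\|d\|\le\|P\|^2+\|d\|^2 .
\]
Thus $P=0$. Then $a=0$, and $\eta=\mu=0$ by \eqref{c1}.
\end{proof}

\subsection{The restoring force and the damping}

\begin{prop}\label{coef}
$Z_0:=Z^*(0,0)=\Gamma(1+s)/I$, and $D_\nu:=\partial_zZ^*(0,0)>0$.
\end{prop}

\begin{proof}
\emph{First step: the function $v$.} Since $(v'\cosh^sx)'=s^2v\cosh^sx$, both $v$ and $v'$ are positive for $x>0$. Then $v''\le s^2v$, so that $v'\le s\sinh sx\le s^2\sinh x$. The coefficients of \eqref{v} converge exponentially, so $v$ and $v'$ are $O(e^{s(\sqrt5-1)x/2})$. In particular $I<\infty$. Multiplying \eqref{v} by $e^{-sx}$ gives $\int e^{-sx}v'\tanh x\,dx=1$, and hence $I>2^s$.

\emph{Second step: a solution of the adjoint system.} Put $u=v'/s$, so that $u'=s(v-u\tanh x)$. With $\mathcal K(t,x)=e^{-t\coth x}\sinh^{-s}x$, define
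\begin{gather*}
\psi(t)=\int\mathcal K\,u\tanh x\,dx,\qquad \psi_1(t)=\int\mathcal K\,(v\coth x-u)\,dx,\\
\psi_2(t)=\int\mathcal K\,\big((\coth x+\tanh x)u-v\big)\,dx .
\end{gather*}
These functions and their derivatives are $O(e^{-t})$ at infinity. As $t\to0$, the functions $\psi,\psi',\psi'',\psi_2$ have finite limits, and $t^s\psi_1\to\Gamma(s)$. Also $\psi(0)=I/s$ and $-\psi'(0)\ge\psi(0)$.

Since $\partial_x\mathcal K=(t\sinh^{-2}x-s\coth x)\mathcal K$, an integration by parts gives
\[
\frac st\psi_1=\int\mathcal K\,(\coth^2x-1)v\,dx,\qquad \frac st\psi_2=\int\mathcal K\,(\coth^2x-1)u\,dx .
\]
Comparing integrands, we obtain
\[
(\theta\psi_1)'=\theta(\psi_2-\psi),\qquad (\theta\psi_2)'=\theta(\psi_1+\psi'),\qquad (\psi''-\psi_2)'=-\psi_1 .
\]
For a solution of the limit system, put
\[
\mathcal B=\theta(\psi_1\eta+\psi_2\mu)+(\psi''-\psi_2)\theta w-\psi'U+\psi Q .
\]
The three relations above and \eqref{V} give
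\begin{equation}\label{Bp}
\mathcal B'=z\big[-\psi''\eta'+\psi'U/\theta+\psi(z\eta/\theta+\mu+2\eta')\big].
\end{equation}

\emph{Third step: the expansion of $Z^*$.} By Proposition \ref{corona}, for small $z$ there is a unique $f(z)$ such that $\mathbf u_1+f(z)\mathbf u_2-Z^*(z,0)\mathbf u_3\in\ker\mathcal M^*$. The corresponding admissible solution has
\[
\eta(0)=1,\quad \mu(0)=f(z),\quad U(0)=z,\quad Q(0)=z(2+f(z))-Z^*(z,0).
\]
It is continuous in $z$, and $(H,A)=O(e^{t/2})$ uniformly in $z$. Let $\mathcal I(z)$ be the integral of the bracket in \eqref{Bp}. Integrating \eqref{Bp}, we get
\[
\psi(0)Z^*(z,0)=\Gamma(s)+z\big[(2+f(z))\psi(0)-\psi'(0)+\mathcal I(z)\big].
\]
At $z=0$ this gives $Z_0=\Gamma(1+s)/I\in(0,1)$.

From now on $z=0$ and $f=f(0)$, and the solution is real. Since $U/\theta=\mu'+\eta$, an integration by parts gives $\mathcal I(0)=-f\psi'(0)-\psi(0)-\int(\psi''-\psi)w$. Therefore
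\begin{equation}\label{D}
D_\nu=(1+f)\Big(1-\frac{\psi'(0)}{\psi(0)}\Big)-\frac1{\psi(0)}\int(\psi''-\psi)w\,dt .
\end{equation}

\emph{Fourth step: the sign.} The function $\mathcal N=2P\mu+2c\eta-(a^2+c^2)/\theta$ satisfies
\[
\mathcal N'=2\theta'\mu^2+\theta'\theta^{-2}(a^2+c^2)\ge\theta'w^2,\qquad \mathcal N(0)=-2Z_0f,\qquad \mathcal N(\infty)=0 .
\]
Thus $f\ge0$ and $\int st^{s-1}w^2\le2f$. By Cauchy--Schwarz, for $\lambda>0$,
\[
\Big|\int e^{-\lambda t}w\,dt\Big|^2\le\frac{2f}s\,\Gamma(2-s)(2\lambda)^{s-2}\le\frac fs\,\lambda^{s-2}.
\]
Now $(\psi''-\psi)/\psi(0)=I^{-1}\int\mathcal K\,v'\tanh x\,\sinh^{-2}x\,dx$. We take $\lambda=\coth x$ and use $v'\le s^2\sinh x$ and $I>1$. The last term of \eqref{D} is then bounded in modulus by
\[
s^{3/2}\sqrt f\int\frac{\tanh^{1-3s/2}x}{\cosh^{1+s}x}\,dx
\le\sqrt f\int_0^1\frac{d\tau}{\sqrt{\tau(1-\tau^2)}}\le\pi\sqrt f .
\]
Hence $D_\nu\ge2(1+f)-\pi\sqrt f\ge2-\pi^2/8>0$.
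\end{proof}

\section{The instability growth rate}\label{s5}

\subsection{The roots near the threshold}

We apply Proposition \ref{evans} with $M=2C_0+1$.

\begin{lemma}\label{roots}
Consider the limit {\rm(I)}, or the limit {\rm(II)} with $\delta_*=0$. There is $h_0>0$ such that, close enough to the limit, the following holds for some $h_c=\delta(Z^*(0,0)+o(1))$. For $0\le h<h_c$ there is no growth rate. For $h_c\le h\le h_0$ there is exactly one. It is zero if $h=h_c$, and positive otherwise.
\end{lemma}

\begin{proof}
By Proposition \ref{large}, a growth rate with $h\le1$ satisfies $|z|\le2C_0$. By Propositions \ref{corona} and \ref{coef}, or by \eqref{ZII}, there is a small $\rho>0$ such that, close to the limit:
\begin{itemize}
\item $E_1\ne0$, and $Z$ and $\partial_hZ$ are bounded, when $|h|\le\rho^2$ and either $|z|\le\rho$, or $|z|\le2C_0$ and $\Re z\ge0$;
\item $\Re\partial_zZ>0$ when $|z|\le\rho$ and $|h|\le\rho^2$.
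\end{itemize}
Let $h_0=\rho^2/4$. For $0\le h\le h_0$, the growth rates correspond to the zeros of
\[
F(z,h)=z^2-h+\delta Z(z,h)
\]
with $\Re z\ge0$ and $|z|\le2C_0$. Such a zero has $|z|^2\le h_0+C\delta<\rho^2$. Since $Z$ is real for real arguments,
\[
\Im F=\Im z\,\Big(2\Re z+\delta\int_0^1\Re\partial_zZ(\Re z+i\tau\Im z,h)\,d\tau\Big),
\]
so the zero is real. On $[0,\rho]$ the function $F(\cdot,h)$ is strictly increasing, and $F(\rho,h)>0$. Finally, $F(0,h)=-h+\delta Z(0,h)$ is strictly decreasing in $h$. As $Z^*(0,0)>0$, it vanishes at exactly one point $h_c=\delta(Z^*(0,0)+o(1))$ of $(0,h_0)$.
\end{proof}

\subsection{Strong gravity}

\begin{lemma}\label{strong}
Fix $\nu>1$, $z_1>0$ and $\lambda\in(0,\nu)$ with $\lambda\neq1$. For small $\eps$, no real $r\ge z_1/\delta$ is a growth rate for $G=\lambda r^2$.
\end{lemma}

\begin{proof}
Suppose the contrary along a sequence $\eps\to0$. Take $\eta$ real, with $\int m'\eta^2=1$. By \eqref{H},
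\[
\int\xi|\nabla\eta|^2\le\lambda,\qquad \int\xi W(L\eta)^2\le\lambda r,\qquad \int\big(|\nabla\eta'|^2+\Theta|\nabla\eta|^2\big)\le\lambda r^2 .
\]
Test \eqref{pencil} against $\chi\in C_c^\infty(\mathbb R)$. On the support of $\chi$ we have $\xi W=\nu\theta^\nu\le C$ and $T\le C/\delta\le Cr$. The first two terms of \eqref{pencil} therefore contribute $O(r^{3/2})$. Dividing by $r^2$, we get
\[
\int\xi(\eta'\chi'+\eta\chi)=\lambda\int\xi(\eta\chi)'+o(1).
\]
We have $\xi\to1$ on $t<0$ and $\xi\to0$ on $t>0$. Along a subsequence, $\eta\rightharpoonup\eta_*$ in $H^1(-\infty,0)$, and
\[
\int_{-\infty}^0(\eta_*'\chi'+\eta_*\chi)=\lambda\eta_*(0)\chi(0).
\]
By density we may take $\chi=e^t$, which gives $\eta_*(0)=\lambda\eta_*(0)$. Hence $\eta(0)\to0$.

We now estimate $\int m'\eta^2$. On $t\le0$ we have $\eta^2\le2\eta(0)^2+C|t|$, so this part tends to $0$ by \eqref{left}. On $[0,1]$ we have $|\eta(t)-\eta(0)|^2\le\int_0^tT\cdot\int_0^1\xi\eta'^2$, and
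\[
\int_0^1m'(t)\int_0^tT\,d\tau\,dt=\int_0^1\Big(1-\frac{\theta(\tau)}{\theta(1)}\Big)d\tau\to\frac s{1+s}<s .
\]
On $t\ge1$ we have $m'\le\ell(1)\xi$, and $\ell(1)\to s$. Altogether $1\le s\lambda+o(1)$, which contradicts $\lambda<\nu$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Apply Lemma \ref{roots} in the limit (I). We have $h=\delta^2/\beta^2$ and $\gamma=z/\sqrt h$. Put $\beta_c^2=\delta^2/h_c$ and $K=s^s/\sqrt{h_0}$. By Proposition \ref{coef},
\[
\beta_c^2\sim\delta/Z_0=\Lambda_\nu\eps^s .
\]
The lemma gives items 1 and 2, and the existence and uniqueness in item 3 for $\beta\ge K\eps^s$. In that range, subtracting $F(0,h_c)=0$ from $F(z,h)=0$ and dividing by $h$ gives
\[
\gamma^2+\frac{Z(z,h)-Z(0,h)}z\,\beta\gamma=(1-\beta^2/\beta_c^2)(1+O(\delta)).
\]
The difference quotient is positive and bounded, and $\beta<\beta_c\to0$. Hence $\gamma^2=1-\beta^2/\beta_c^2+o(1)$. If also $h\to0$, then $z\to0$ and the quotient tends to $D_\nu$. Since $\delta\gamma^2=z\beta\gamma$, we obtain \eqref{disp}.

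It remains to treat $h\ge h_0$, where $\beta^2/\beta_c^2=O(\delta)$. Fix $\frac12<\lambda_-<1<\lambda_+<\nu$. By Lemma \ref{ends}, the spaces $\mathcal E_\pm$ have continuous real bases on the convex set $\{r\ge0,\ G\ge0\}$. Let $Ev(r,G)$ be the determinant of these five vectors. On the segment $h=h_0$, $0\le z\le\rho$, it equals $F$ times a continuous nonvanishing factor. For small $\eps$ it therefore has opposite signs at the two points $z=\sqrt{h_0/\lambda_\pm}$.

By Lemma \ref{strong}, $Ev$ does not vanish on the curves $G=\lambda_\pm r^2$, $h\ge h_0$. So the signs remain opposite for all $h\ge h_0$, and there is a positive growth rate with $1/\lambda_+<\gamma^2<1/\lambda_-$. As $\lambda_\pm$ may be taken arbitrarily close to $1$, the theorem is proved. \qed

\subsection{Proof of Theorem \ref{T2}}

For fixed $Fr$ and small $\eps$ we have $\beta^2=\eps Fr<\beta_c^2$, so there is a positive growth rate. Since $G=1/(\eps Fr)$, Proposition \ref{allk}(i) excludes all growth rates for $\eps\ge\eps_1$.

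We next show that $\beta_c^2(\eps)/\eps$ is monotone. By item 3 of Proposition \ref{evans}, for $\kappa$ in a fixed complex neighbourhood of $1$, the equation $h=\delta Z(0,h,\kappa)$ has a unique small solution $h_c(\kappa)$. It is holomorphic in $\kappa$, and $h_c(\kappa)/\delta$ converges uniformly. For real $\kappa$ we have $h_c(\kappa)=\delta^2/\beta_c^2(\kappa\eps)$, so the limit is $Z_0\kappa^{-s}$. The derivatives at $\kappa=1$ converge too, which means that
\[
\eps\frac{d}{d\eps}\log\beta_c^2\to s<1 .
\]
After reducing $\eps_0$, the function $\beta_c^2/\eps\sim\Lambda_\nu\eps^{s-1}$ is thus continuous and strictly decreasing on $(0,\eps_0]$. For large $Fr$ it takes the value $Fr$ at exactly one point $\eps_c$, which has the stated asymptotics. Theorem \ref{T1} settles the range $\eps\le\eps_0$. If $\eps>\eps_0$ and $Fr\ge1/\eps_0$, then $G\le1$ and Proposition \ref{allk}(ii) applies. This proves items 1 and 2.

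For item 3, we first claim that, for large $\nu$ and $G=0$, no $\eps>0$ carries a growth rate. Otherwise take a sequence of counterexamples with $\nu\to\infty$. By Proposition \ref{allk}(i), $\eps<\frac2\nu(\frac23)^{\nu-1}$. Hence $\eps\to0$ and $\limsup\delta\le2/3$, and a subsequence is in the limit (II). The case $\delta_*=0$ is excluded by Lemma \ref{roots}. If $\delta_*>0$, then $z$ is bounded by Proposition \ref{large}. By \eqref{Ev} and \eqref{ZII}, a limit point satisfies
\[
(1+\delta_*)z^2+4\delta_*z+\delta_*(1+\delta_*)=0,\qquad \Re z\ge0 .
\]
This is impossible, because the coefficients are positive. The claim therefore holds for $\nu\ge\nu_0$, and we may assume $\nu_0\ge4$.

Now fix $\nu\ge\nu_0$, and suppose that item 3 fails along a sequence $Fr\to\infty$. Then $\eps_0<\eps<\eps_1\le1/3$ and $G\to0$, and $r$ is bounded by Proposition \ref{large}. By the continuity of $\mathcal E_\pm$, a limit point is a growth rate for $G=0$. This contradicts the claim. \qed

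\section{Annex: Volterra constructions}

We prove Lemma \ref{ends} and Proposition \ref{evans}. In the variable $t=-\eps y$, and with $\delta$ unchanged, the system for the wave number $\kappa\eps$ is $V'+\ell w\mathbf e_5=\kappa BV$. We keep $\kappa$ as a complex parameter in the constructions. When we identify $\mathcal E_\pm$, for which $\kappa$ is real, we rescale it to $1$.

\paragraph{The region $t\ge t_0$}
In the variables \eqref{HA} the system is
\[
H'=\kappa N_0H+\ell N(H,A),\qquad A'=\kappa(H_4-zA/\theta).
\]
Here $N_0H=(H_2,H_1,H_4,H_3)$ and, with $m=1-\delta/\theta$ and $j=m(A-H_2)-zH_1/\theta$,
\[
N(H,A)=\big(H_1,\ -j,\ j+(\delta z-h)H_1/\theta^2,\ -zmA/\theta\big).
\]
For $t\ge1$, \eqref{right} shows that the coefficients of $\ell N$ are $O(1/t)$ and that $\Re(\kappa z/\theta)\ge-1/4$. Thus $A$ is determined by $A(t_0)$ and $H_4$, and the map $H_4\mapsto A$ is bounded for the norm $\sup e^{-t/2}|\cdot|$, uniformly in $t_0\ge1$.

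Let $\Pi_\pm=(1\pm N_0)/2$. The solutions which are $O(e^{t/2})$ are those of
\[
H(t)=e^{-\kappa(t-t_0)}\Pi_-H(t_0)+\int_{t_0}^te^{-\kappa(t-\tau)}\Pi_-\ell N\,d\tau-\int_t^\infty e^{\kappa(t-\tau)}\Pi_+\ell N\,d\tau .
\]
The integral operator has norm $O(1/t_0)$. For a large fixed $t_0$, these solutions therefore form a space of dimension 3, defined by two equations
\begin{equation}\label{bc}
\Pi_+H(t_0)-\mathcal R\big(\Pi_-H(t_0),A(t_0)\big)=0 .
\end{equation}
The linear map $\mathcal R$ is given by a uniformly convergent Neumann series. It is bounded and holomorphic in $(z,h,\kappa)$. By dominated convergence in each term, it is continuous in $\eps$, and in the limits (I) and (II) it tends to the corresponding map of the limit system.

Now let $\Re z\ge0$, and consider either a fixed $\eps$ or the limit (I). Then $\theta\sim t^s$ at infinity. For large $t$ we may replace $A$ by the vorticity
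\[
\omega=(1-z^2/\theta^2)A-H_3+zH_4/\theta=A-A'' ,
\]
which satisfies
\[
\omega'+\frac{z+\theta'}\theta\,\omega=O\big(t^{-1}|H|+t^{-1-2s}|\omega|\big).
\]
Integrate this from a large $t_1$, and couple it with the integral equation for $H$ on $[t_1,\infty)$. For the norm $\sup\theta\,(|\omega|+t_1^{-1/2}t|H|)$, the resulting operator has norm $O(t_1^{-1/2}+t_1^{-2s})$. We obtain a space of dimension 3 of solutions with $A=O(t^{-s})$ and $H=O(t^{-1-s})$. It must coincide with the space \eqref{bc}, which for fixed $\eps$ is therefore $\mathcal E_+$.

\paragraph{The limit $t\to-\infty$}
The coefficients of \eqref{KA} converge exponentially, and $m$ is of exact order $e^{t/\eps}$. The limiting exponents in $t$ are $\pm1$, $-r$ and
\[
\lambda_\pm=\frac1{2\eps}\pm\Big(\frac1{4\eps^2}+1+\frac r\eps\Big)^{1/2}.
\]
For $\Re r\ge0$ we have $\Re\lambda_-<0$ and $\Re\lambda_+>\max(\frac1\eps,1+\frac1{2\eps})$. By the standard theory of asymptotically constant systems \cite{Cop}, $\mathcal E_-$ corresponds to the exponents $1$ and $\lambda_+$. It has dimension 2 and is continuous in the parameters, and its elements are $O(e^{\lambda t})$ for every $\lambda<1$.

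By \eqref{heat}, $m\eta$ is a bounded solution of a second order equation with limiting exponents $\lambda_\pm$ and source $m'a$. Hence $m\eta$ and its derivative are $O(e^{\lambda t})$ for every $\lambda<\min(\Re\lambda_+,1+1/\eps)$. This gives the decay of $\eta$, $\eta'$ and $m|\nabla\eta|^2$, and the equations give that of the higher derivatives. Lemma \ref{ends} is proved.

\paragraph{The region $t\le0$}
Let $B_\infty$ be the matrix $B$ at $\theta=\delta$. By \eqref{left}, $|B|\le C/\delta$ and $|B-B_\infty|\le C\delta^{-1}e^{t/(3\eps)}$. Consider the constant system
\[
V'+\eps^{-1}w\,\mathbf e_5=\kappa B_\infty V .
\]
Since $\eps/\delta\to0$, it has one exponent $-1/\eps+O(1/\delta)$. The spectral subspace $\Sigma$ of the other four exponents is the graph of a linear form $w=w(\eta,\mu,U,Q)$ of norm $O(\eps/\delta)$, holomorphic in the parameters.

For $\mathbf u\in\mathbb C^4$, let $V_\infty$ be the solution in $\Sigma$ whose first four components at $0$ are $\mathbf u$. Then $|V_\infty(t)|\le Ce^{C|t|/\delta}|\mathbf u|$. The sum $V=V_\infty+\tilde V$ solves the true system if
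\[
\tilde V'+\ell\tilde w\,\mathbf e_5=\kappa B\tilde V+\kappa(B-B_\infty)V_\infty+(\eps^{-1}-\ell)w_\infty\mathbf e_5 .
\]
By \eqref{left}, the source is $O(\delta^{-1}e^{t/(4\eps)}|\mathbf u|)$. The propagator of the left side is
\[
\mathcal T(t,\tau)=\operatorname{diag}\big(1,1,1,1,\Theta(\tau)/\Theta(t)\big),
\]
which has norm $1$ for $\tau\le t$. We integrate from $-\infty$. For the norm $\sup e^{-t/(4\eps)}|\tilde V|$, the Volterra operator has norm $O(\eps/\delta)$. We thus obtain a solution $V_{\mathbf u}$, linear in $\mathbf u$ and holomorphic in the parameters, with
\begin{equation}\label{V0}
V_{\mathbf u}(0)=(\mathbf u,0)+O(\eps/\delta)|\mathbf u| .
\end{equation}

In the constant system, $a=r\eta+\mu$ satisfies $a'=c$, $c'=P-rc$ and $P'=c+ra$. So the conditions $c=a$, $P=(1+r)a$ define an invariant subspace, with exponents $1$ and $\lambda_\pm-1/\eps$. In terms of $V$ these conditions read
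\[
U=z\eta+\delta\mu,\qquad Q=\big((z^2-h)/\delta+2z\big)\eta+z\mu .
\]
The intersection of this subspace with $\Sigma$ is a plane with exponents $1$ and $\lambda_+-1/\eps$. Both have positive real part when $\Re r\ge0$. By \eqref{V0} and Lemma \ref{ends}, the solutions $V_{\mathbf u}$ with
\begin{equation}\label{basis}
\mathbf u=\delta\mathbf u_1+(z^2-h)\mathbf u_3\qquad\text{and}\qquad \mathbf u=\mathbf u_2
\end{equation}
therefore form a basis of $\mathcal E_-$.

\paragraph{The region $0\le t\le t_0$ and the end of the proof}
Here
\[
V(t)=\mathcal T(t,0)V(0)+\kappa\int_0^t\mathcal T(t,\tau)B(\tau)V(\tau)\,d\tau .
\]
By \eqref{right}, $|B|\le Ct^{-s_0}$ for a fixed $s_0<1$, so the Picard series converges uniformly in all parameters. The quotient $\Theta(\tau)/\Theta(t)$ tends to $(\tau/t)^s$ in the limit (I), and to $1$ in the limit (II). By \eqref{V0} and dominated convergence, $V_{\mathbf u}(t_0)$ tends to the value at $t_0$ of the unique solution of the limit system with $V(0)=(\mathbf u,0)$.

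Define $\mathcal M\mathbf u$ as the left side of \eqref{bc} evaluated on $V_{\mathbf u}$, written in a fixed real basis of the range of $\Pi_+$. These maps are holomorphic, uniformly bounded, and real for real parameters. They converge pointwise, hence locally uniformly by Vitali's theorem. This proves item 1 of Proposition \ref{evans}. The determinant of $\mathcal M$ on the basis \eqref{basis} is \eqref{Ev}, which proves item 2. Item 3 holds because $\kappa$ was carried through each step. \qed

\end{document}
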